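\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\W{{\mathcal W}}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Borchers triples and slices of scattering operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

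\begin{document}
\maketitle

\begin{abstract}
Bischoff and Tanimoto associated an asymptotically complete massless Borchers triple,
as well as a massive one, with any system of left-left, right-right and left-right
scattering operators. We give a short proof of their theorem which needs neither modular
theory nor analytic continuation. It rests on two identities for slices, that is, partial
expectation values: they are multiplicative on product vectors, and a slice of a field
conjugated by the S-matrix is again a field. The multiplicity of particles may be infinite.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introduction}
A quantum field theory in two dimensions can be described by the von Neumann algebra of
one wedge, the translations and the vacuum \cite{Borchers92}. Bischoff and Tanimoto \cite{BT15}
produced such Borchers triples from the data of a massless integrable model. Two operators
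$R^\pm$ determine chiral algebras $\M_\pm$ on twisted Fock spaces, and a left-right operator
$S$ determines a unitary $\tilde S$ on the tensor product of these spaces. Their main result
states that
\[
 \M=(\M_+'\otimes\1)\vee\Ad\tilde S(\1\otimes\M_-)
\]
is the wedge algebra of an asymptotically complete massless Borchers triple with S-matrix
$\tilde S$ and, with other translations, of a massive Borchers triple
\cite[Proposition 3.20, Theorem 4.2]{BT15}. The purpose of this paper is to simplify the proof.

The difficulty is to show that the vacuum is separating. In \cite{BT15}, locality is carried
from two particles to many by disintegrating the scattering operators and by a lemma on Tomita
operators. Left and right chiral fields are then shown to commute, and energy bounds together
with the commutator theorem of \cite{DF77} extend this to their exponentials. Next, the modular
conjugation of $\M_\pm$ is determined by the method of \cite{BL04}, which supplies generators
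of $\M_\pm'$. Finally, the commutators are computed a second time in the presence of $\tilde S$.
The chiral part has since been generalized by Correa da Silva and Lechner \cite{CL23} to
twisted Araki-Woods algebras. They work with crossing symmetry and analytic continuation along
the modular group, and they too identify the commutant through the modular conjugation.

We read the locality of a scattering operator as the statement that its slices map the
one-particle real subspace into itself. On product vectors, the slices of a many-particle
operator are compositions of two-particle slices, so many-particle locality is immediate
(Lemma \ref{lm:product}). One short commutator computation then settles the chiral part.
For the left-right part we observe that each slice of $\Ad\tilde S(\phi(f)\otimes\1)$ is one of
the fields which generate $\M_+$ (equation \eqref{eq:slice}). It therefore commutes with
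$\M_+'$, and we never have to find out what $\M_+'$ is. Beyond the spectral theorem, the only
analytic tool is Nelson's theorem on analytic vectors. The assumptions of finite multiplicity
and of dilation, boost and TCP covariance made in \cite{BT15} are not used.

Several ingredients have earlier sources. The construction itself is that of \cite{BT15}.
The use of left and right fields and the form of their commutator go back to
\cite{Lechner03, LS14}, and we handle these fields through analytic vectors, cf.~\cite{CL23}.
That contractions of a crossing symmetric operator are endomorphisms of the standard subspace,
and determine the operator, was shown by Correa da Silva, Giorgetti and Lechner
\cite[Section 4]{CGL24}. Equation \eqref{eq:slice} is the $R$-symmetric counterpart of the
mechanism by which Vaes let quantum groups act on free Araki-Woods factors
\cite[Proposition 3.1]{Vaes05}. It takes the place of Tanimoto's decomposition of $\tilde S$
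into Longo-Witten unitaries \cite{Tanimoto12}, which was set aside in \cite[Remark 3.21]{BT15}
because it does not adapt to nondiagonal $S$. The last step, from the commutation relations
to the triple, follows \cite{Tanimoto12}. Our contribution is to use slices so as to remove
the disintegration, the determination of the commutant and the second commutator computation.

Section \ref{preliminaries} fixes the terminology. The massless theorem is proved in
Section \ref{massless} and the massive one in Section \ref{massive}. Section \ref{outlook}
comments on the scope of the argument. Although the proof does not need the modular objects
of $\M_\pm$, we recover them in Appendix \ref{modular}.

\section{Preliminaries}\label{preliminaries}
Inner products are linear in the second variable. Subscripts as in $X_{ij}$ indicate the
tensor factors on which an operator acts, and $F$ is the flip. On $\RR^2$ we use the
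coordinates $t_\pm=t_0\mp t_1$, in which the right wedge is $\{t_+<0<t_-\}$.

\subsection{Borchers triples and standard pairs}
Let $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and let
$T$ be a strongly continuous unitary representation of $\RR$ or $\RR^2$ which fixes $\Omega$.
In the first case, $(\M,T,\Omega)$ is a {\bf one-dimensional Borchers triple} if $T$ has
positive generator and $\Ad T(t)(\M)\subset\M$ for $t\ge0$. In the second case, it is a
{\bf Borchers triple} if $T(\cdot,0)$ and $T(0,\cdot)$ have positive generators (this is the
spectrum condition) and $\Ad T(t_+,t_-)(\M)\subset\M$ for $t_+\le0\le t_-$.
For any unitary $V$, taking commutants gives
\begin{equation}\label{eq:commutant}
 \Ad V(\M)\subset\M\quad\Longleftrightarrow\quad\Ad V^*(\M')\subset\M'.
\end{equation}

For a closed real subspace $H$ of a Hilbert space $\H$, put
$H'=\{g\in\H:\<g,H\>\subset\RR\}$. This is the real orthogonal complement of $\ima H$,
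so $H''=H$. One calls $H$ {\bf standard} if $H$ and $H'$ are both total in $\H$; totality of
$H'$ is the same as $H\cap\ima H=\{0\}$. A {\bf standard pair} $(H,T^1)$ consists of a standard
subspace and a unitary group $T^1(t)=\ee^{\ima tP}$ such that $P\ge0$, $\ker P=\{0\}$ and
$T^1(t)H\subset H$ for $t\ge0$.

\subsection{Scattering of waves}\label{scattering}
We recall the definitions of \cite{Buchholz75} and \cite[Section 2]{DT11}. Let $(\M,T,\Omega)$ be a
Borchers triple whose invariant vectors are the multiples of $\Omega$. The spaces of
{\bf waves} $\W_+$ and $\W_-$ consist of the vectors fixed by $T(0,\cdot)$ and by $T(\cdot,0)$,
respectively. Let $z\in\M$ and $z'\in\M'$. The asymptotic fields $\Phi_+^\tout(z)$ and
$\Phi_+^\tin(z')$ are the strong limits of averages of $\Ad T(0,t)(z)$ and $\Ad T(0,t)(z')$
as $t\to+\infty$ and $t\to-\infty$, respectively. The fields $\Phi_-^\tout(z')$ and
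$\Phi_-^\tin(z)$ are defined likewise with $T(t,0)$. In particular, an operator which is invariant
under the translations in question is its own asymptotic field; this is the only case
we shall meet. The scattering states are given by the isometries $V^\tout,V^\tin$ on
$\W_+\otimes\W_-$ determined by
\begin{align*}
 V^\tout\big(\Phi_+^\tout(z)\Omega\otimes\Phi_-^\tout(z')\Omega\big)
   &=\Phi_+^\tout(z)\Phi_-^\tout(z')\Omega,\\
 V^\tin\big(\Phi_+^\tin(z')\Omega\otimes\Phi_-^\tin(z)\Omega\big)
   &=\Phi_+^\tin(z')\Phi_-^\tin(z)\Omega.
\end{align*}
The triple is {\bf asymptotically complete} if both map onto the whole Hilbert space.
Its {\bf S-matrix} is $V^\tin(V^\tout)^*$.

\section{Massless models}\label{massless}
\subsection{Scattering operators and their slices}
Let $H\subset\H$ be a standard subspace, $\K$ a Hilbert space and $X\in\B(\H\otimes\K)$.
For $f,g\in\H$ and $\eta\in\K$ we define the {\bf slice} $X[\eta]\in\B(\H)$ and the operator
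$\<g|X|f\>\in\B(\K)$ by
\begin{equation}\label{eq:def}
 \<g,X[\eta]f\>=\<g\otimes\eta,X(f\otimes\eta)\>=\big\<\eta,\<g|X|f\>\eta\big\>.
\end{equation}
We say that $X$ is {\bf $H$-local} if $X[\eta]H\subset H$ for all $\eta\in\K$.

\begin{lemma}\label{lm:product}
An operator $X$ is $H$-local if and only if $\<g|X|f\>$ is self-adjoint for all $f\in H$,
$g\in H'$. If $X\in\B(\H\otimes\K_1)$ and $Y\in\B(\H\otimes\K_2)$ are $H$-local, then so is
$X_{01}Y_{02}\in\B(\H\otimes\K_1\otimes\K_2)$.
\end{lemma}
\begin{proof}
Since $H''=H$, both conditions in the first claim say that \eqref{eq:def} is real for all
$f\in H$, $g\in H'$ and $\eta$. For the second claim, $X_{01}$ acts trivially on $\K_2$ and
$Y_{02}$ acts trivially on $\K_1$, so
\[
 (X_{01}Y_{02})[\eta\otimes\zeta]=X[\eta]\,Y[\zeta],
\]
and this operator maps $H$ into $H$. Thus for $f\in H$, $g\in H'$ and $A=\<g|X_{01}Y_{02}|f\>$ we have
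$\<\eta\otimes\zeta,(A-A^*)(\eta\otimes\zeta)\>=0$. Polarization in $\eta$ and then in $\zeta$
gives $A=A^*$.
\end{proof}

By induction, if $X$ is $H$-local, then so are $X_{01}\cdots X_{0n}$ and, after relabeling,
$X_{0n}\cdots X_{01}$ on $\H\otimes\K^{\otimes n}$.

\begin{definition}\label{def:R}
A {\bf chiral scattering operator} for a standard pair $(H,T^1)$ is a unitary $R$ on
$\H\otimes\H$ such that
\begin{itemize}
 \item[(R1)] $R_{21}=R^*$ and $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$,
 \item[(R2)] $R$ commutes with $T^1(s)\otimes T^1(t)$ for all $s,t$,
 \item[(R3)] $R$ is $H$-local.
\end{itemize}
\end{definition}

\begin{definition}\label{def:S}
Let $R^\pm$ be chiral scattering operators for standard pairs $(H_\pm,T^1_\pm)$ in $\H_\pm$.
A {\bf left-right scattering operator} is a unitary $S$ on $\H_+\otimes\H_-$ such that
\begin{itemize}
 \item[(S1)] $R^+_{12}S_{13}S_{23}=S_{23}S_{13}R^+_{12}$ and
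             $R^-_{23}S_{12}S_{13}=S_{13}S_{12}R^-_{23}$,
 \item[(S2)] $S$ commutes with $T^1_+(s)\otimes T^1_-(t)$ for all $s,t$,
 \item[(S3)] $S$ is $H_+$-local, and its flip $S_{21}\in\B(\H_-\otimes\H_+)$ is $H_-$-local.
\end{itemize}
\end{definition}

By the first part of Lemma \ref{lm:product}, (R3) and (S3) are exactly the conditions called
half-line, left and right locality in \cite[Definitions 3.1, 3.4]{BT15}. Our definitions are
thus the ones given there, with the covariance under the modular objects omitted.

\begin{remark}
Locality can be read off directly from a scattering function. Let $\H=L^2(\RR,\CC^d)$, and let
$H$ consist of the Hardy functions on the strip $\RR+\ima(0,\pi)$ with
$f^\alpha(q+\ima\pi)=\overline{f^{\bar\alpha}(q)}$, where $\alpha\mapsto\bar\alpha$ is an
involution of the indices. Let $X$ be the multiplication by a matrix $\underline X(q_1\pm q_2)$
which is bounded and analytic on the strip and obeys the crossing relation
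$\underline X^{\alpha\beta}_{\gamma\delta}(q+\ima\pi)
=\overline{\underline X^{\bar\alpha\delta}_{\bar\gamma\beta}(q)}$.
Then $X[\eta]$ is the multiplication by
\[
 m^\alpha_\gamma(q)=\sum_{\beta,\delta}\int\overline{\eta^\beta(s)}\,
 \underline X^{\alpha\beta}_{\gamma\delta}(q\pm s)\,\eta^\delta(s)\dd s .
\]
This function is bounded and analytic with
$m^\alpha_\gamma(q+\ima\pi)=\overline{m^{\bar\alpha}_{\bar\gamma}(q)}$, so $X[\eta]H\subset H$.
\end{remark}

\subsection{Second quantization of the chiral components}\label{chiral}
Let $R$ be a chiral scattering operator for $(H,T^1)$. By (R1), $FR$ is a unitary involution
satisfying the braid relation. Hence $D(\tau_j)=(FR)_{j,j+1}$, where $\tau_j$ exchanges $j$ and
$j+1$, defines a unitary representation of $\mathfrak S_n$ on $\H^{\otimes n}$. Put
\[
 \Pi_n=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}D(\sigma),\qquad
 \F_n=\Pi_n\H^{\otimes n},\qquad \F_0=\CC\Omega,\qquad \F=\bigoplus_{n\ge0}\F_n,
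\]
and let $\D\subset\F$ be the algebraic direct sum. The left and right creation operators are
\[
 a(f)\Psi=\sqrt{n+1}\,\Pi_{n+1}(f\otimes\Psi),\qquad
 b(g)\Psi=\sqrt{n+1}\,\Pi_{n+1}(\Psi\otimes g)\qquad(\Psi\in\F_n).
\]
On $\F_n$, their adjoints are $\sqrt n$ times the contraction with $f$ in the first factor and
with $g$ in the last factor, respectively. No projection is needed here, since these
contractions intertwine the transpositions of the remaining factors.

The fields $\phi(f)=a(f)+a(f)^*$ and $\phi'(g)=b(g)+b(g)^*$ are symmetric and preserve $\D$.
Because $\|a(f)|_{\F_n}\|\le\sqrt{n+1}\,\|f\|$, we have
\[
 \|\phi(f)^k\Psi\|\le(2\|f\|)^k\sqrt{(n+k)!/n!}\;\|\Psi\|\qquad(\Psi\in\F_n),
\]
and similarly for $\phi'$. Thus the exponential series of the fields converge absolutely on $\D$.
By Nelson's theorem \cite[Theorem X.39]{RSII}, a symmetric operator with a total set of analytic
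vectors is essentially self-adjoint. We keep the same symbols for the closures and put
\[
 \M_R=\{\ee^{\ima\phi(f)}:f\in H\}'',\qquad \N_R=\{\ee^{\ima\phi'(g)}:g\in H'\}''.
\]
If $V$ is a unitary on $\H$ with $[V\otimes V,R]=0$, then $\Gamma(V)=\bigoplus V^{\otimes n}$
acts on $\F$ and $\Ad\Gamma(V)(\phi(f))=\phi(Vf)$. Consequently,
\begin{equation}\label{eq:LW}
 VH\subset H\quad\Longrightarrow\quad\Ad\Gamma(V)(\M_R)\subset\M_R .
\end{equation}

\begin{lemma}\label{lm:fields}
The algebras $\M_R$ and $\N_R$ commute.
\end{lemma}
\begin{proof}
Let $f\in H$, $g\in H'$ and $\Psi,\Xi\in\F_n$. Both $a(f)b(g)\Psi$ and $b(g)a(f)\Psi$ equal
$\sqrt{(n+1)(n+2)}\,\Pi_{n+2}(f\otimes\Psi\otimes g)$. Hence, on $\D$,
\[
 [\phi'(g),\phi(f)]=C-C^*,\qquad C=[b(g)^*,a(f)],
\]
and $C$ preserves each $\F_n$. Label the factors of $\H^{\otimes(n+1)}$ by $0,\dots,n$. We have
\[
 \<b(g)\Xi,a(f)\Psi\>=\frac1{n!}\sum_{\sigma\in\mathfrak S_{n+1}}
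 \<\Xi\otimes g,D(\sigma)(f\otimes\Psi)\>.
\]
A summand does not change if $\sigma$ is multiplied on the right by a permutation fixing $0$,
or on the left by one fixing $n$. So it depends only on whether $\sigma(0)=n$.
The $n\cdot n!$ permutations with $\sigma(0)\ne n$ may be replaced by the identity. They contribute
$n\<\Xi\otimes g,f\otimes\Psi\>=\<a(f)^*\Xi,b(g)^*\Psi\>$. The other $n!$ may be replaced by
$\tau_{n-1}\cdots\tau_0$, and moving the flips to the left gives
$D(\tau_{n-1}\cdots\tau_0)=F_{n-1,n}\cdots F_{01}\,R_{0n}\cdots R_{01}$. Therefore
\[
 \<\Xi,C\Psi\>=\<g\otimes\Xi,R_{0n}\cdots R_{01}(f\otimes\Psi)\>.
\]
By Lemma \ref{lm:product}, $C=C^*$ on $\F_n$; for $n=0$ this just says that $\<g,f\>$ is real.

Thus $A=\phi(f)$ and $B=\phi'(g)$ commute on $\D$. For $\Psi,\Xi\in\D$, the absolutely
convergent series
\[
 \<\ee^{-\ima A}\Xi,\ee^{\ima B}\Psi\>=\sum_{k,l}\frac{\ima^{k+l}}{k!\,l!}\<A^k\Xi,B^l\Psi\>
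 =\sum_{k,l}\frac{\ima^{k+l}}{k!\,l!}\<B^l\Xi,A^k\Psi\>=\<\ee^{-\ima B}\Xi,\ee^{\ima A}\Psi\>
\]
show that $\ee^{\ima A}$ and $\ee^{\ima B}$ commute.
\end{proof}

\begin{proposition}\label{pr:chiral}
The triple $(\M_R,\Gamma(T^1),\Omega)$ is a one-dimensional Borchers triple, and its only
translation invariant vectors are the multiples of $\Omega$.
\end{proposition}
\begin{proof}
The projection onto $\overline{\M_R\Omega}$ lies in $\M_R'$, so it commutes with $\phi(f)$ for
$f\in H$. For $f_1,\dots,f_n\in H$, its range therefore contains
\[
 \phi(f_1)\cdots\phi(f_n)\Omega=\sqrt{n!}\,\Pi_n(f_1\otimes\cdots\otimes f_n)
 +(\text{terms with fewer particles}).
\]
As $H$ is total, the range contains every $\F_n$ by induction. So $\Omega$ is cyclic for $\M_R$.
In the same way it is cyclic for $\N_R$, hence separating for $\M_R$ by Lemma \ref{lm:fields}.
The half-sided invariance follows from (R2) and \eqref{eq:LW}. On $\F_n$, $n\ge1$, the generator of
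$\Gamma(T^1)$ is the restriction of $P_1+\dots+P_n$, which is positive and has trivial kernel.
\end{proof}

\subsection{Left-right scattering and the wedge algebra}\label{wedge}
Let $R^\pm$ and $S$ be as in Definition \ref{def:S}. We write $(\M_\pm,T_\pm,\Omega_\pm)$ for the
triples of Proposition \ref{pr:chiral} and $\F_\pm$ for their Fock spaces.
On $\H_+^{\otimes m}\otimes\H_-^{\otimes n}$, let $S_{i|j}$ be $S$ acting on the $i$-th copy of
$\H_+$ and the $j$-th copy of $\H_-$. Following \cite{BT15}, we set on this space
\begin{equation}\label{eq:Stilde}
 \tilde S=\prod_{j=1}^n\big(S_{1|j}\cdots S_{m|j}\big)
         =\prod_{i=1}^m\big(S_{i|1}\cdots S_{i|n}\big).
\end{equation}
Indices increase from left to right, and empty products are $\1$. The two products agree:
factors with the same $i$ or the same $j$ occur in the same order in both, and all other pairs commute.

Condition (S1) says that $(FR^+)_{12}$ commutes with $S_{13}S_{23}$ and that $(FR^-)_{23}$ commutes
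with $S_{12}S_{13}$. Hence $\Pi^+_m$ commutes with each bracket of the first product, and
$\Pi^-_n$ with each bracket of the second. So $\tilde S$ restricts to a unitary on
$\F_+\otimes\F_-$. It is the identity on $\F_+\otimes\Omega_-$ and on $\Omega_+\otimes\F_-$,
and by (S2) it commutes with $T_+(s)\otimes T_-(t)$.

\begin{proposition}\label{pr:LR}
The algebra $\Ad\tilde S(\M_+\otimes\1)$ commutes with $\M_+'\otimes\1$, and the algebra
$\Ad\tilde S(\1\otimes\M_-)$ commutes with $\1\otimes\M_-'$.
\end{proposition}
\begin{proof}
Definition \ref{def:S} and \eqref{eq:Stilde} are symmetric under the exchange of the two sides,
so it is enough to prove the first claim.

Let $W$ be the restriction of $\tilde S$ to $\H_+\otimes\F_-$. On $\H_+\otimes\F_{-,n}$ it is
$S_{1|1}\cdots S_{1|n}$, and $W[\eta]=\sum_nW[\eta_n]$ for $\eta=(\eta_n)\in\F_-$. So $W$ is
$H_+$-local by Lemma \ref{lm:product}. By \eqref{eq:Stilde}, $\tilde S=W_1\cdots W_m$ on
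$\H_+^{\otimes m}\otimes\F_-$, where $W_i$ acts on the $i$-th copy of $\H_+$ and on $\F_-$.
If we give a newly created particle the label $0$, then for $\Psi\in\F_{+,m}$ and $\eta\in\F_-$,
\begin{align*}
 \tilde S(a(f)\otimes\1)\tilde S^*(\Psi\otimes\eta)
 &=\sqrt{m+1}\,\Pi^+_{m+1}\,W_0W_1\cdots W_m\,(W_1\cdots W_m)^*(f\otimes\Psi\otimes\eta)\\
 &=\sqrt{m+1}\,\Pi^+_{m+1}\,W_0(f\otimes\Psi\otimes\eta).
\end{align*}
Contracting the last factor with $\eta$ yields $a(W[\eta]f)\Psi$. Adding the adjoint
relation, we find for the self-adjoint operator $A=\tilde S(\phi(f)\otimes\1)\tilde S^*$ that
\begin{equation}\label{eq:slice}
 \<\Xi\otimes\eta,A(\Psi\otimes\eta)\>=\<\Xi,\phi(W[\eta]f)\Psi\>
 \qquad(\Psi\in\D_+,\ \Xi\in\F_+,\ \eta\in\F_-).
\end{equation}

Now let $f\in H_+$ and $x'\in\M_+'$. Then $h=W[\eta]f$ lies in $H_+$, so $x'$ commutes with
$\phi(h)$. For $\Psi,\Xi\in\D_+$ we obtain
\begin{equation}\label{eq:weak}
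 \<\Xi\otimes\eta,(x'\otimes\1)A(\Psi\otimes\eta)\>=\<\Xi,x'\phi(h)\Psi\>
 =\<\phi(h)\Xi,x'\Psi\>=\<A(\Xi\otimes\eta),x'\Psi\otimes\eta\>.
\end{equation}
By polarization in $\eta$, we have $\<u,(x'\otimes\1)Av\>=\<Au,(x'\otimes\1)v\>$ for all $u,v$ in the
algebraic tensor product $\D_+\odot\F_-$. This space is a core for $A$. Indeed, the span of the
subspaces $\F_{+,m}\otimes\F_-$ is a core for $\phi(f)\otimes\1$ which $\tilde S$ maps onto itself,
and $A$ is bounded on each of these subspaces. Hence $(x'\otimes\1)A\subset A(x'\otimes\1)$, and
$x'\otimes\1$ commutes with $\ee^{\ima A}=\Ad\tilde S(\ee^{\ima\phi(f)}\otimes\1)$.
These unitaries generate $\Ad\tilde S(\M_+\otimes\1)$.
\end{proof}

\begin{remark}
The same formula shows that (S3) is necessary. If the first commutation relation holds, the outer
terms of \eqref{eq:weak} agree, hence so do the inner ones. Take $\eta\in\H_-$,
$\Psi=\Xi=\Omega_+$ and $x'=\ee^{\ima s\phi'(g)}$ with $g\in H_+'$. Differentiation at $s=0$ gives
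$\<g,h\>=\<h,g\>$, so $h=S[\eta]f$ lies in $H_+$.
\end{remark}

We arrive at the theorem of Bischoff and Tanimoto.

\begin{theorem}\label{th:massless}
Let $(H_\pm,T^1_\pm)$ be arbitrary standard pairs, $R^\pm$ chiral scattering operators for them and
$S$ a left-right scattering operator. Put
\begin{itemize}
 \item $\M=(\M_+'\otimes\1)\vee\Ad\tilde S(\1\otimes\M_-)$,
 \item $T(t_+,t_-)=T_+(t_+)\otimes T_-(t_-)$,
 \item $\Omega=\Omega_+\otimes\Omega_-$.
\end{itemize}
Then $(\M,T,\Omega)$ is an asymptotically complete Borchers triple with S-matrix $\tilde S$.
\end{theorem}
\begin{proof}
The two generators of $T$ are positive. Since $T$ commutes with $\tilde S$,
Proposition \ref{pr:chiral} and \eqref{eq:commutant} give $\Ad T(t_+,t_-)(\M)\subset\M$ for
$t_+\le0\le t_-$.

For $x\in\M_+$, $x'\in\M_+'$, $y\in\M_-$ and $y'\in\M_-'$, consider
\[
 z_+=x'\otimes\1,\qquad z_-=\Ad\tilde S(\1\otimes y),\qquad
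 z_+'=\Ad\tilde S(x\otimes\1),\qquad z_-'=\1\otimes y'.
\]
The operators $z_\pm$ generate $\M$. Evidently $[z_\pm',z_\mp]=0$, while $[z_\pm',z_\pm]=0$ by
Proposition \ref{pr:LR}. Thus $z_\pm'\in\M'$. By Proposition \ref{pr:chiral}, each of the families
\[
 z_+z_-\Omega=x'\Omega_+\otimes y\Omega_-,\qquad z_-'z_+'\Omega=x\Omega_+\otimes y'\Omega_-
\]
is total. So $\Omega$ is cyclic for $\M$ and for $\M'$, and we have a Borchers triple.

Again by Proposition \ref{pr:chiral}, the waves are $\W_+=\F_+\otimes\Omega_-$ and
$\W_-=\Omega_+\otimes\F_-$, whose intersection is $\CC\Omega$. We identify $\W_+\otimes\W_-$
with $\F_+\otimes\F_-$. The operators $z_+,z_+'$ commute with $T(0,\cdot)$, and $z_-,z_-'$ commute
with $T(\cdot,0)$. All four are therefore their own asymptotic fields, and
\begin{align*}
 V^\tout(x'\Omega_+\otimes y'\Omega_-)&=z_+z_-'\Omega=x'\Omega_+\otimes y'\Omega_-,\\
 V^\tin(x\Omega_+\otimes y\Omega_-)&=z_+'z_-\Omega=\tilde S(x\Omega_+\otimes y\Omega_-).
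\end{align*}
Hence $V^\tout=\1$ and $V^\tin=\tilde S$.
\end{proof}

\section{Massive models}\label{massive}
The massive triple has the same algebra and the same vacuum, and only the translations change.
The one-particle fact behind it is due to Longo and Witten \cite[Theorem 2.6]{LW11}.
The usual resolvent approximation of semigroup theory gives a direct proof.

\begin{lemma}\label{lm:opposite}
If $(H,\ee^{\ima tP})$ is a standard pair, then $\ee^{\ima t/P}H\subset H$ for $t\le0$.
\end{lemma}
\begin{proof}
The bounded operators which map $H$ into itself form a strongly closed real algebra. For $\varepsilon>0$
it contains $(\varepsilon-\ima P)^{-1}=\int_0^\infty\ee^{-\varepsilon s}\ee^{\ima sP}\dd s$, and hence
$\exp(t(\varepsilon-\ima P)^{-1})$ for real $t$. For $t\le0$ and $p>0$, the numbers
$\exp(t(\varepsilon-\ima p)^{-1})$ have modulus at most $1$ and tend to $\ee^{\ima t/p}$ as
$\varepsilon\to0$. So the operators converge strongly to $\ee^{\ima t/P}$.
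\end{proof}

\begin{theorem}\label{th:massive}
In the situation of Theorem \ref{th:massless}, let $P_\pm$ be the generator of $T_\pm^1$ and put
\[
 T_\pm'(t)=\Gamma(\ee^{\ima t/P_\pm}),\qquad
 \tilde T(t_+,t_-)=T_+(t_+)T_+'(t_-)\otimes T_-'(t_+)T_-(t_-).
\]
Then $(\M,\tilde T,\Omega)$ is a Borchers triple.
\end{theorem}
\begin{proof}
By (R2) and (S2), the operators $R^\pm$ and $S$ commute with bounded functions of the generator in
either tensor factor. Hence $\tilde T$ is a well-defined representation commuting with $\tilde S$.
It fixes $\Omega$ and its two generators are positive. By Lemma \ref{lm:opposite} and
\eqref{eq:LW}, $\Ad T_\pm'(t)(\M_\pm)\subset\M_\pm$ for $t\le0$. Let $t_+\le0\le t_-$.
Conjugation by the second tensor factor of $\tilde T(t_+,t_-)$ then maps $\M_-$ into itself, and
by \eqref{eq:commutant} conjugation by the first maps $\M_+'$ into itself. So
$\Ad\tilde T(t_+,t_-)(\M)\subset\M$. The vector $\Omega$ is cyclic and separating by
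Theorem \ref{th:massless}.
\end{proof}

On the one-particle spaces, the two lightlike generators of $\tilde T$ are inverse to each other.
Their joint spectrum thus lies on a hyperbola of positive mass.

\section{Outlook}\label{outlook}
The proof of Proposition \ref{pr:LR} uses the Fock structure of $\F_-$ only to produce $W$.
It applies to any $H_+$-local unitary $W$ on $\H_+\otimes\K$ with $R^+_{12}W_1W_2=W_2W_1R^+_{12}$,
where $\K$ is an arbitrary Hilbert space. This may help in coupling a Fock component to a chiral
theory of another kind, although the second commutation relation would then need its own argument.
Strict locality of the triples is not claimed in \cite{BT15}, and our method does not decide it.

\appendix
\section{The modular objects of the chiral algebras}\label{modular}
The following statement is contained in \cite[Proposition 3.12]{BT15} for finite multiplicity and
in \cite{CL23} in general. It was not used above; we derive it from Lemma \ref{lm:fields} for
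completeness. We use the setting of Section \ref{chiral} and the basic modular theory of standard
subspaces \cite{Longo08}, writing $J_H,\Delta_H$ for the modular objects of $H$. Recall that
$K=\overline{(\M_R)_{\mathrm{sa}}\Omega}$ has the same modular objects as $(\M_R,\Omega)$ and that
$K'=\overline{(\M_R')_{\mathrm{sa}}\Omega}$.

\begin{proposition}
Suppose that, in addition, $R$ commutes with $\Delta_H^{\ima t}\otimes\Delta_H^{\ima t}$ and
$R(J_H\otimes J_H)=(J_H\otimes J_H)R^*$. Then the modular objects of $(\M_R,\Omega)$ are
$\Gamma(\Delta_H^{\ima t})$ and the restriction to $\F$ of
$\hat J:\xi_1\otimes\cdots\otimes\xi_n\mapsto J_H\xi_n\otimes\cdots\otimes J_H\xi_1$.
Moreover, $\M_R'=\N_R$.
\end{proposition}
\begin{proof}
The assumptions give $\hat JD(\tau_j)\hat J=D(\tau_{n-j})$, so $\hat J$ commutes with $\Pi_n$, as does
$\Gamma(\Delta_H^{\ima t})$. Their restrictions to $\F_n$ are the modular objects of a standard
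subspace $L_n\subset\F_n$. The vectors $\Pi_n(f_1\otimes\cdots\otimes f_n)$ with $f_j\in H$ span a
core for its Tomita operator $\hat J(\Delta_H^{1/2})^{\otimes n}$, which reverses the order of
the $f_j$. Therefore $L_n$ is the closed real span of the $n$-particle components of the vectors
\[
 \psi=\big(\lambda\,\phi(f_1)\cdots\phi(f_n)+\bar\lambda\,\phi(f_n)\cdots\phi(f_1)\big)\Omega
 \qquad(\lambda\in\CC,\ f_j\in H).
\]
These vectors lie in $K$, since $\<x'\Omega,\psi\>$ is real for self-adjoint $x'\in\M_R'$.
The symplectic complement $L_n'\subset\F_n$ is described in the same way by $\phi'$ and $H'$, and
the corresponding vectors lie in $K'$ by Lemma \ref{lm:fields}.

Assume that $L_k\subset K$ and $L_k'\subset K'$ for all $k<n$. For such $k$ we have
$\<\psi,L_k'\>\subset\RR$, so the component $\psi_k$ lies in $L_k\subset K$. Hence
$\psi_n=\psi-\sum_{k<n}\psi_k\in K$. This proves $L_n\subset K$, and $L_n'\subset K'$ follows in
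the same way. By induction, $L=\bigoplus L_n$ satisfies $L\subset K$ and $L'\subset K'$, so $L=K$.
Finally, $\hat J\phi(f)\hat J=\phi'(J_Hf)$ and $J_HH=H'$ give $\M_R'=\hat J\M_R\hat J=\N_R$.
\end{proof}

\end{document}
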